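# Gaussian process posteriors with many moment restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Florens and Simoni derive a posterior for a parameter defined by $d$ moment restrictions (MRs) from a degenerate Gaussian process prior, and they prove a Bernstein–von Mises theorem for fixed $d$. We let $d$ grow with the sample size $n$. For smooth, strongly identifying moment functions of norm $O(\sqrt d)$, the theorem holds whenever $d\log n=o(n)$. The posterior involves an unknown covariance matrix. Replacing it by the sample covariance is valid for $d=o(\sqrt n)$ and, in general, no further. We give a leave-two-out replacement, in closed form, that is valid over the whole range. For many weak MRs we find a necessary and sufficient condition for the theorem, and a rescaling that restores coverage when the condition fails. The closest earlier results require $d=o(n^{1/5})$ for posteriors and $d=o(n^{1/3})$ for the continuous-updating estimator.

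## 1 Introduction

Let $X_1,\dots,X_n$ be i.i.d. with law $F_*$, and let $\theta_*\in\Theta\subset\mathbb R^p$ solve the MRs
$$\mathbf E^*[h(\theta,X)]=0,\qquad h(\theta,x)\in\mathbb R^d,\quad d\ge p .$$
Florens and Simoni (2021), henceforth FS, impose these MRs through a Gaussian process ($\mathcal{GP}$) prior on the density of the data. Their marginal posterior has the form
$$\mu(\theta\mid r_n)\propto\mu(\theta)\exp\{-\tfrac12Q_n(\theta)-\tfrac12R_n(\theta)\}.\tag{1.1}$$
Here $\mu(\theta)$ is the prior of $\theta$, $Q_n$ is a GMM criterion weighted by the true second moments of $h$, and $R_n$ comes from the $\mathcal{GP}$ prior. Their Theorem 4.3 says that, for fixed $d$, this posterior is asymptotically normal with the efficient GMM variance.

Many applications, including conditional MRs and many instruments, have $d$ large. The weighting matrix then has of order $d^2$ unknown entries, and its estimation error is correlated with the sample moments. We determine how large $d$ can be. In the leading case $\|h\|=O(\sqrt d)$, the results are as follows.

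(I) Under strong identification, the Bernstein–von Mises (BvM) theorem for (1.1) holds whenever $d\log n=o(n)$ (Theorem 4.2).

(II) The version that FS implement uses sample second moments. It satisfies the theorem when $d=o(\sqrt n)$. For $d\gg\sqrt n$ its credible intervals can have coverage tending to zero (Theorem 4.4 and Example 5.1).

(III) A leave-two-out version is feasible and satisfies the theorem whenever $d\log n=o(n)$ (Theorem 4.2). It needs no sample splitting, no tuning parameter and no symmetry of the errors.

(IV) With many weak MRs and concentration parameter $\nu_n^2\gg\sqrt d$, the posteriors in (I) and (III) remain consistent and asymptotically normal. We characterize when they are calibrated (Theorem 4.3) and correct them when they are not (Theorem 5.1).

**Related literature.** The closest BvM theorem with growing $d$ is that of Chib, Shin and Simoni (2022), for the exponentially tilted empirical likelihood. With basis functions of norm $O(\sqrt d)$, its growth condition is $d^5/n\to0$. Quasi-posteriors in the sense of Chernozhukov and Hong (2003) are studied with growing dimensions by Kato (2013), Kankanala (2025) and Chernozhukov, Hansen, Kong and Wang (2025). These works address nonparametric or misspecified models, which we do not. Andrews and Mikusheva (2022) treat weak identification with fixed $d$. Walker (2026) proves a BvM theorem for conditional MRs by modelling a smooth conditional density.

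On the frequentist side, Donald, Imbens and Newey (2003) and Newey and Windmeijer (2009) need $d^3/n\to0$ for asymptotic normality. The latter paper also needs $d=O(\nu_n^2)$. Its framework underlies recent work such as Wang, Chan and Ye (2025) and Bu et al. (2026). Proportional growth of $d$ is available in linear instrumental regression with weights that depend only on the instruments (Hausman et al., 2012), and for tests when the moments are symmetrically distributed (Boot and Ligtenberg, 2025). Efficient point estimators can also be built by sample splitting (Chen, Chen and Lewis, 2020).

Several ingredients are borrowed. The sandwich variance in Theorem 4.3 and the deletion of own-observation terms appear in Newey and Windmeijer (2009). The bias in Theorem 4.4 is the third-moment term of Newey and Smith (2004). Leave-out weights were used by Kézdi, Hahn and Solon (2002), and leave-two-out constructions by Kline, Saggio and Sølvsten (2020). Liu et al. (2026) study $U$-statistics with an inverse Gram matrix estimated from the same sample. Sandwich corrections of posteriors are studied by Müller (2013). To our knowledge, the leave-two-out posterior and the ranges of $d$ above are new.

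Sections 2 and 3 describe the model and the posteriors. Section 4 contains the asymptotic results, Section 5 discusses implementation and examples, and Section 6 concludes. The Appendix contains the proofs.

## 2 The $\mathcal{GP}$-approach with many MRs

The set $\Theta$, the point $\theta_*$ and the prior $\mu(\theta)$ are fixed. Everything else may depend on $n$. Positive constants $c,C$ do not depend on $n$, and $\|\cdot\|$ is the Euclidean or operator norm. Derivatives $\partial^\alpha$ are taken in $\theta$. We write $h_i=h(\theta,X_i)$ and
$$g=\mathbf E^*h,\qquad V=\mathbf E^*[hh^T],\qquad \bar h=\frac1n\sum_ih_i,\qquad V_n=\frac1n\sum_ih_ih_i^T,$$
$$G=\frac{\partial g(\theta_*)}{\partial\theta^T},\qquad V_*=V(\theta_*),\qquad I_*=G^TV_*^{-1}G .$$

### 2.1 Prior distribution

Given $\theta$, the prior of FS has a mean $f_{0\theta}$ that satisfies the MRs. Its covariance operator vanishes on the span of $1$ and the components of $h(\theta,\cdot)$. On the orthogonal complement it has eigenpairs $(\lambda_j,\varphi_j)_{j>d}$. The data enter through a transform $r_n$ of the empirical measure, whose law is approximated by a Gaussian one. Theorem 3.1 of FS gives (1.1) with $Q_n=n\bar h^TV^{-1}\bar h$ and
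$$R_n(\theta)=\sum_{d<j\le J}\frac{n\,u_j(\theta)^2}{1+n\lambda_j},\qquad u_j(\theta)=\frac1n\sum_i\varphi_j(X_i)-\mathbf E^*[f_{0\theta}\varphi_j].$$
FS state the series with $J=\infty$ and truncate it in practice. We take $J$ finite, possibly growing, and use (1.1) as a definition. Our proofs do not use the Gaussian approximation.

### 2.2 Assumptions

The assumptions involve an integer $s\ge2$ and an identification strength $\sigma_n\in(0,1]$. Put $\nu_n^2=n\sigma_n^2$. Strong identification means $\sigma_n=1$.

**Assumption 1.** $\Theta$ is compact and convex, $\theta_*$ is interior, and $g(\theta_*)=0$. For all $\theta\in\Theta$ and $|\alpha|\le s+1$,
$$\|g(\theta)\|\ge c\sigma_n\|\theta-\theta_*\|,\qquad\|\partial^\alpha g(\theta)\|\le C\sigma_n .$$

**Assumption 2.** (i) $h(\cdot,x)$ is $C^{s+1}$ on $\Theta$. For all $\theta$ and $|\alpha|\le s+1$, we have $V(\theta)\succeq cI$ and $\|\mathbf E^*[\partial^\alpha h\,\partial^\alpha h^T]\|\le C$.

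(ii) Let $\delta(x)=\max_{|\alpha|\le s+1}\sup_\theta\|\partial^\alpha h(\theta,x)\|$. There is a sequence $\zeta_n$ such that
$$\mathbf E^*[\delta^21\{\delta>\zeta_n\}]=o(\zeta_n^2/n),\qquad\zeta_n^2\log n=o(n).$$

**Assumption 3.** Either (a) $s=2$ and $d+\log n=o(\nu_n^2)$, or (b) $s=\lfloor p/2\rfloor+3$ and $\sqrt d=o(\nu_n^2)$.

**Assumption 4.** (i) $\mu(\theta)$ is a continuous density on $\Theta$ with $\mu(\theta_*)>0$.

(ii) $\sup\{|R_n(\theta)-R_n(\theta')|:\|\theta-\theta'\|\le1/\nu_n\}=o_p(1)$.

If $\delta\le C\sqrt d$, Assumption 2(ii) holds as soon as $d\log n=o(n)$. If $\delta\le\sqrt d\,\bar\rho(X)$ for a fixed variable $\bar\rho(X)$ with a finite moment of order $r>2$, take $\zeta_n=\sqrt d\,n^{1/r}$. The condition then becomes $d\log n=o(n^{1-2/r})$.

**Remark 2.1.** Assumption 4(ii) takes the place of the integral local asymptotic normality hypothesis in Theorem 4.3 of FS, but it concerns only the prior term. Let $u=(u_j)_{d<j\le J}$ and $\underline\lambda=\min_{d<j\le J}\lambda_j$. Since $n/(1+n\lambda_j)\le1/\underline\lambda$, the assumption holds if either
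$$\sup_\theta\|u\|^2=o_p(\underline\lambda)\qquad\text{or}\qquad\sup_\theta\|u\|\cdot\sup_\theta\|\partial u/\partial\theta^T\|=o_p(\underline\lambda\,\nu_n).$$
When $u$ is bounded, the first condition allows a prior that becomes diffuse arbitrarily slowly. When its derivative is also bounded, the second allows any proper prior with $\underline\lambda\nu_n\to\infty$. The same applies to the empirical version of $R_n$. In particular, Algorithm 1 of FS with its orthogonal choice of $f_{0\theta}$ has $u\equiv0$.

## 3 Posterior distribution

We consider (1.1) with three criteria:
$$Q_n^{\rm or}=n\bar h^TV^{-1}\bar h,\qquad Q_n^{\rm pl}=n\bar h^TV_n^{-1}\bar h,\qquad Q_n^{\rm lo}=\sum_{i\ne j}h_i^T\Big(\sum_{k\ne i,j}h_kh_k^T\Big)^{-1}h_j .$$
They define the *oracle*, *plug-in* and *leave-two-out* posteriors. The first is the posterior in the theorems of FS, and the second is the one in their algorithm. If an inverse does not exist we set the criterion to $+\infty$. Under Assumption 2, with probability tending to one, this happens nowhere on $\Theta$.

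To motivate $Q_n^{\rm lo}$, write
$$Q_n^{\rm or}=Q_n^{\rm u}+\frac1n\sum_ih_i^TV^{-1}h_i,\qquad Q_n^{\rm u}=\frac1n\sum_{i\ne j}h_i^TV^{-1}h_j.\tag{3.1}$$
The diagonal sum has mean $d$ at every $\theta$. The mean of $Q^{\rm u}_n$ is minimized at $\theta_*$, because $h_i$, $h_j$ and the weight are independent. The criterion $Q_n^{\rm lo}$ estimates the weight while preserving this independence.

Let $H$ be the $n\times d$ matrix with rows $h_i^T$, let $P=H(H^TH)^{-1}H^T$, and let $\iota$ be the vector of ones.

**Lemma 3.1.** *Whenever the inverses exist,*
$$Q_n^{\rm pl}=\iota^TP\iota,\qquad Q_n^{\rm lo}=\sum_{i\ne j}\frac{P_{ij}}{(1-P_{ii})(1-P_{jj})-P_{ij}^2}.$$

*Proof.* The first identity is immediate. Let $H_B$ consist of rows $i$ and $j$ of $H$, and let $P_B$ be the corresponding $2\times2$ block of $P$. Woodbury's formula gives $H_B(H^TH-H_B^TH_B)^{-1}H_B^T=(I-P_B)^{-1}-I$. Take the off-diagonal entry. ∎

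We write $\hat\theta_n$ for a minimizer of the criterion in use, and $\theta_n$ for a maximum a posteriori estimator.

## 4 Asymptotic analysis

### 4.1 Posterior consistency

**Theorem 4.1.** *Let Assumptions 1–4 hold, and put $\varrho_n=(\nu_n+\sqrt d)/\nu_n^2$. For the oracle and leave-two-out posteriors and every $L_n\to\infty$,*
$$\mu(\|\theta-\theta_*\|>L_n\varrho_n\mid r_n)\xrightarrow{p}0,\qquad\theta_n-\theta_*=O_p(\varrho_n).$$

The requirement $\sqrt d=o(\nu_n^2)$ cannot be dropped. In linear instrumental regression, no consistent test exists without it (Mikusheva and Sun, 2022).

### 4.2 Asymptotic normality

Let $\Delta_*=-\sqrt n\,I_*^{-1}G^TV_*^{-1}\bar h(\theta_*)$. Our main result extends Theorem 4.3 of FS to many MRs and to a feasible posterior.

**Theorem 4.2.** *Let Assumptions 1, 2, 3(a) and 4 hold. Then $I_*^{1/2}\Delta_*\xrightarrow{d}\mathcal N(0,I_p)$, and both the oracle and the leave-two-out posteriors satisfy*
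$$\big\|\mu(\sqrt n(\theta-\theta_*)\mid r_n)-\mathcal N(\Delta_*,I_*^{-1})\big\|_{TV}\xrightarrow{p}0.\tag{4.1}$$
*If $\sigma_n=1$ and $s=2$, Assumption 3(a) is implied by Assumption 2. The only growth condition is then $\zeta_n^2\log n=o(n)$.*

To describe what happens when $d$ is not small relative to $\nu_n^2$, let $U$ be the $d\times p$ matrix whose columns are, at $\theta_*$,
$$U_a=\partial_ah-G_a-\Gamma_aV_*^{-1}h,\qquad\Gamma_a=\mathbf E^*[\partial_ah\,h^T].$$
Thus $\mathbf E^*U_a=0$ and $\mathbf E^*[U_ah^T]=0$. Put
$$\Lambda=\mathbf E^*[U^TV_*^{-1}U],\qquad\Sigma_n=(nI_*)^{-1}(nI_*+\Lambda)(nI_*)^{-1}.$$
We use the nondegeneracy condition
$$nI_*+\Lambda\succeq c(\nu_n^2+d)I_p,\tag{4.2}$$
which is automatic if $d=O(\nu_n^2)$.

**Theorem 4.3.** *Let Assumptions 1–4 hold. For the oracle and leave-two-out posteriors,*
$$\big\|\mu(\cdot\mid r_n)-\mathcal N(\hat\theta_n,(nI_*)^{-1})\big\|_{TV}\xrightarrow{p}0.\tag{4.3}$$
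*If (4.2) also holds, then:*

*(i) $\Sigma_n^{-1/2}(\hat\theta_n-\theta_*)\xrightarrow{d}\mathcal N(0,I_p)$.*

*(ii) For any sequence of unit vectors $t$, the equal-tailed $(1-\gamma)$ credible interval for $t^T\theta$ has coverage*
$$2\Phi\Big(z_{1-\gamma/2}\sqrt{t^T(nI_*)^{-1}t\big/t^T\Sigma_nt}\Big)-1+o(1).$$

*(iii) The conclusion (4.1) holds if and only if $\|\Lambda\|=o(\nu_n^2)$.*

Part (i) gives a feasible estimator with the Newey–Windmeijer limit law, without the conditions $d^3/n\to0$ and $d=O(\nu_n^2)$.

### 4.3 The plug-in posterior

Define, at $\theta_*$,
$$b_n=\mathbf E^*\big[G^TV_*^{-1}h\,(h^TV_*^{-1}h)\,1\{\delta\le\zeta_n\}\big].$$

**Theorem 4.4.** *Let Assumptions 1, 2 and 4 hold with $\sigma_n=1$ and $s=2$. The plug-in posterior satisfies (4.3), with*
$$\sqrt n(\hat\theta_n-\theta_*)=\Delta_*+\frac{I_*^{-1}b_n}{\sqrt n}+o_p\Big(1+\frac{\zeta_n\sqrt d}{\sqrt n}\Big),\qquad\|b_n\|\le C\zeta_n\sqrt d .$$
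*Hence it satisfies (4.1) if $\zeta_n^2d=o(n)$. If $\zeta_n^2d=O(n)$, it satisfies (4.1) if and only if $\|b_n\|=o(\sqrt n)$.*

## 5 Implementation

To sample from the leave-two-out posterior, run the Metropolis–Hastings algorithm of FS with $Q_n^{\rm pl}$ replaced by the expression for $Q_n^{\rm lo}$ in Lemma 3.1. Each evaluation costs $O(n^2d)$ operations.

### 5.1 Rescaling under many weak MRs

Compute, at $\hat\theta_n$,
$$\hat I=\frac1{2n}\nabla^2Q_n^{\rm lo},\qquad\hat\Lambda_{ab}=\tfrac12\operatorname{tr}(\partial_aP\,\partial_bP),\qquad\hat\Sigma=(n\hat I)^{-1}(n\hat I+\hat\Lambda)(n\hat I)^{-1}.$$
Replace each posterior draw $\theta$ by $\hat\theta_n+\hat\Sigma^{1/2}(n\hat I)^{1/2}(\theta-\hat\theta_n)$.

**Theorem 5.1.** *Under Assumptions 1–4 and (4.2), the total variation distance between the rescaled leave-two-out posterior and $\mathcal N(\hat\theta_n,\Sigma_n)$ tends to zero in probability. Its equal-tailed $(1-\gamma)$ credible intervals for $t^T\theta$ have coverage tending to $1-\gamma$.*

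### 5.2 Examples

**Example 5.1 (the thresholds are sharp).** Let $Y=\theta_*W+\epsilon$ and $W=\sigma_n+\eta$. Let $\epsilon$, $\eta$ and $Z$ be independent, with $Z$ uniform on $\{1,\dots,d\}$. The variables $\epsilon$ and $\eta$ have fixed bounded laws with mean zero and variance one, and $\mathbf E^*\epsilon^3\ne0$. Take $h=(Y-\theta W)\sqrt d\,e_Z$, where $e_1,\dots,e_d$ is the standard basis, and take $R_n=0$.

If $d\log n=o(n)$, Assumptions 1 and 2 hold for every $s$, with $\zeta_n=C\sqrt d$. Direct calculation gives
$$V_*=I,\qquad I_*=\sigma_n^2,\qquad\Lambda=d+(d-1)\sigma_n^2,\qquad b_n=-\sigma_nd\,\mathbf E^*\epsilon^3 .$$
There are three consequences.

- For $\sigma_n=1$, the plug-in posterior satisfies (4.1) if and only if $d=o(\sqrt n)$. Its coverage tends to zero if $d/\sqrt n\to\infty$. The leave-two-out posterior satisfies (4.1) throughout.
- For $\sqrt d=o(\nu_n^2)$, the oracle and leave-two-out posteriors satisfy (4.1) if and only if $d=o(\nu_n^2)$.
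- The logarithm is needed. For $d=\lceil2n/\log n\rceil$, the coupon collector theorem shows that some value of $Z$ is unobserved with probability tending to one. Then $V_n$ is singular, and neither feasible posterior is defined.

**Example 5.2 (conditional MRs).** Let $\rho$ be scalar with $\mathbf E^*[\rho(\theta_*,X)\mid Z]=0$, and let $h=\rho\,\psi(Z)$. Here $\psi$ is an orthonormal vector of $d$ basis functions with $\|\psi\|\le C\sqrt d$. Suppose that, uniformly in $\theta$, $\mathbf E^*[\rho^2\mid Z]\ge c$ and $\mathbf E^*[(\partial^\alpha\rho)^2\mid Z]\le C$ for $|\alpha|\le3$. Suppose also that these derivatives have an envelope with a finite moment of order $r>2$. Under Assumptions 1 and 4 with $\sigma_n=1$, Theorem 4.2 applies whenever $d\log n=o(n^{1-2/r})$.

The matrix $I_*$ is the Gram matrix of the projection of the optimal instruments on the span of $\psi$, in the inner product weighted by $\mathbf E^*[\rho^2\mid Z]$. If the bases are asymptotically dense in $L^2$, then $I_*^{-1}$ converges to the efficiency bound of Chamberlain (1987). In this setting, Chib, Shin and Simoni (2022) require both $d^5=o(n)$ and $d^2=o(n^{1-2/r})$.

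## 6 Conclusions

The BvM theorem for the $\mathcal{GP}$ posterior holds with almost as many MRs as observations. The obstacle at $d\asymp\sqrt n$ comes from the sample covariance, and leaving out two observations removes it.

The results have limits. We require more smoothness of $h$ than FS do, and we require it on all of $\Theta$. The dimension $p$ is fixed, and all directions of $\theta$ share one identification strength. The $\mathcal{GP}$ prior must satisfy Assumption 4(ii). The case $d\asymp n$ is not covered.

## Appendix: proofs

We drop the index $n$ from $\sigma,\nu,\zeta$ and write $\mathbf E$ for $\mathbf E^*$. Let $|f|_k=\max_{|\alpha|\le k}\sup_\theta\|\partial^\alpha f\|$, and let $\|\cdot\|_F$ be the Frobenius norm. Put $\chi=1\{\delta\le\zeta\}$ and $M_k=\chi_kh_kh_k^T$. Assumption 2 gives
$$\mathbf P(\chi=0)=o(1/n),\qquad\mathbf E[\delta^2(1-\chi)]=o(\zeta^2/n),\qquad d\le C\zeta^2,\qquad|V|_{s+1}+|V^{-1}|_{s+1}\le C .$$
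In particular $d\log n=o(n)$, which proves the assertion about $\sigma_n=1$ in Theorem 4.2. By Leibniz's rule, for $|\alpha|\le s$ and any fixed vector $y$,
$$\mathbf E\|\partial^\alpha M_k\,y\|^2\le C\zeta^2\|y\|^2,\qquad\text{so}\qquad\mathbf E\|\partial^\alpha M_k\|_F^2\le C\zeta^2d.\tag{A.1}$$

We use four standard results.

- *Matrix Bernstein* (Tropp, 2012). For independent centered symmetric $m\times m$ matrices with $\|Y_i\|\le L$ and $\|\sum\mathbf EY_i^2\|\le v$, we have $\mathbf P(\|\sum Y_i\|\ge t)\le2m\exp\{-t^2/(2v+2Lt/3)\}$.
- *Bousquet (2002).* For i.i.d. centered vectors with $\|y_i\|\le L$ and covariance at most $vI$, we have $\|\sum y_i\|\le2\mathbf E\|\sum y_i\|+\sqrt{2nvt}+2Lt$ with probability at least $1-e^{-t}$.
- *Sobolev embedding.* If $s>2+p/2$, then $|f|_2^2\le C\sum_{|\alpha|\le s}\int_\Theta(\partial^\alpha f)^2$.
- *Martingale central limit theorem* (Heyde and Brown, 1970). A sum of martingale differences is asymptotically standard normal if its conditional variances sum to $1+o(1)$ in $L^2$ and its fourth moments sum to $o(1)$.

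### A.1 Uniform bounds

Let $\mathbf h$ stack the vectors $\partial^\alpha h$, $|\alpha|\le s$.

**Lemma A.1.** *There is a sequence $\epsilon_n\to0$ such that, for large $n$ and every $B\subset\{1,\dots,n\}$ with $|B|\le4$, the event*
$$\mathcal G_B=\Big\{\sup_\theta\Big\|\frac1n\sum_{k\notin B}\chi_k\mathbf h_k\mathbf h_k^T-\mathbf E\mathbf h\mathbf h^T\Big\|\le\epsilon_n\Big\}$$
*has probability at least $1-n^{-10}$. Moreover, $|\bar h-g|_2=O_p(\sqrt{(d+\log n)/n})$.*

*Proof.* Take an $n^{-2}$-net of $\Theta$ with $O(n^{2p})$ points. At each point apply matrix Bernstein with $L=C\zeta^2$, $v=Cn\zeta^2$ and $t=K\zeta\sqrt{n\log n}$, where $K$ is a large constant. The summands are $C\zeta^2$-Lipschitz in $\theta$, so passing from the net to $\Theta$ costs $O(1/n)$. Truncation and the omission of $B$ change the mean by $O(\zeta^2/n)$. This proves the first claim.

For the second, apply Bousquet's inequality to the centered vectors $\chi_i\partial^\alpha h_i$ on the same net, with $t=K\log n$. Here $\mathbf E\|\sum y_i\|\le C\sqrt{nd}$, $v\le C$ and $Lt=o(\sqrt{n\log n})$. By the Cauchy–Schwarz inequality, truncation changes the mean by at most $C\,\mathbf P(\chi=0)^{1/2}=o(n^{-1/2})$. Finally, all $\chi_i$ equal one with probability tending to one. ∎

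Let $\mathcal A$ be the event that all $\chi_i=1$ and that $\mathcal G_B$ occurs for all $|B|\le2$. Then $\mathbf P(\mathcal A)\to1$. Define
$$N_B=\Big(\sum_{k\notin B}M_k\Big)^{-1}\ \text{on }\mathcal G_B,\qquad N_B=0\ \text{otherwise},\qquad A_{ij}=N_{\{i,j\}}-V^{-1}/n .$$
The matrix $N_B$ does not depend on $(X_k)_{k\in B}$. It is smooth in $\theta$, and $|N_B|_s\le C/n$ always. On $\mathcal G_{\{i,j\}}$ we have $|A_{ij}|_s\le C\epsilon_n/n$.

### A.2 Leave-two-out quadratic forms

Let $\mathsf D_kf=f-\mathbf E[f\mid X_l,\ l\ne k]$. In this subsection $u_i=u(X_i)$ and $v_i=v(X_i)$ denote centered $d$-vectors with covariances at most $CI$. The first lemma is a variant of the inequality of Efron and Stein (1981).

**Lemma A.2.** *Let $K_{ij}$ be square-integrable random matrices not depending on $(X_i,X_j)$. Let $y_j$ be square-integrable random vectors not depending on $X_j$. Then*
$$\mathbf E\Big(\sum_{i\ne j}u_i^TK_{ij}v_j\Big)^2\le C\sum_{i\ne j}\mathbf E\Big[\|K_{ij}\|_F^2+\sum_k\|\mathsf D_kK_{ij}\|_F^2+\sum_{k\ne l}\|\mathsf D_k\mathsf D_lK_{ij}\|_F^2\Big],$$
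$$\mathbf E\Big(\sum_jy_j^Tv_j\Big)^2\le C\sum_j\mathbf E\Big[\|y_j\|^2+\sum_k\|\mathsf D_ky_j\|^2\Big].$$

*Proof.* Let $\sum_BT_{ij}^B$ be the Hoeffding decomposition of $T_{ij}=u_i^TK_{ij}v_j$. Only sets $B\supseteq\{i,j\}$ occur, because $u_i$ and $v_j$ are centered. Orthogonality and the Cauchy–Schwarz inequality give
$$\mathbf E\Big(\sum_{i\ne j}T_{ij}\Big)^2\le\sum_{i\ne j}\sum_B|B|(|B|-1)\,\mathbf E(T_{ij}^B)^2 .$$
With $m=|B|-2$, we have $|B|(|B|-1)=2+4m+m(m-1)$. The inner sum therefore equals
$$2\,\mathbf ET_{ij}^2+4\sum_k\mathbf E(\mathsf D_kT_{ij})^2+\sum_{k\ne l}\mathbf E(\mathsf D_k\mathsf D_lT_{ij})^2,$$
where $k$ and $l$ lie outside $\{i,j\}$. These operators act only on $K_{ij}$, and $\mathbf E(u_i^TKv_j)^2\le C\,\mathbf E\|K\|_F^2$ for $K$ independent of $(X_i,X_j)$. This proves the first bound. The second follows in the same way from $|B|=1+(|B|-1)$. ∎

**Lemma A.3.** *Uniformly in $\theta$, in $|\alpha|\le s$, and in $u$, $v$ and deterministic vectors $z$,*
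$$\mathbf E\Big(\sum_{i\ne j}u_i^T\partial^\alpha A_{ij}\,v_j\Big)^2=o(d),\qquad\mathbf E\Big(\sum_{i\ne j}z^T\partial^\alpha A_{ij}\,v_j\Big)^2=o(n)\|z\|^2 .$$

*Proof.* Let $B=\{i,j\}$, and write $Bk$ for $B\cup\{k\}$. We claim that $A=\partial^\alpha A_{ij}$ satisfies, for distinct $k,l\notin B$,
$$\mathbf E\|A\|^2=o(n^{-2}),\qquad\mathbf E\|\mathsf D_kAz\|^2\le\frac{C\zeta^2\|z\|^2}{n^4},\qquad\mathbf E\|\mathsf D_k\mathsf D_lA\|_F^2\le\frac{C\zeta^4d}{n^6}.\tag{A.2}$$
The first bound follows from Lemma A.1.

When $\mathcal G_B,\mathcal G_{Bk},\mathcal G_{Bl},\mathcal G_{Bkl}$ all occur, the resolvent identity gives, for every $\theta$,
$$N_B-N_{Bk}=-N_BM_kN_{Bk},$$
$$N_B-N_{Bk}-N_{Bl}+N_{Bkl}=N_BM_lN_{Bl}M_kN_{Bk}+N_{Bl}M_kN_{Bk}M_lN_{Bkl}.$$
The complementary event has probability at most $4n^{-10}$. On it the left sides and their derivatives have norm at most $C/n$, so its contribution to (A.2) is negligible.

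The operator $\mathsf D_k$ is an $L^2$ contraction and annihilates variables that do not depend on $X_k$. It therefore suffices to bound the derivatives of the right sides. By Leibniz's rule, these are sums of the same products with differentiated factors. The differentiated factors obey the same bounds and have the same independence properties, so we omit the derivatives from the notation.

Since $N_{Bk}$ does not depend on $X_k$, (A.1) gives
$$\mathbf E\|N_BM_kN_{Bk}z\|^2\le Cn^{-2}\zeta^2\,\mathbf E\|N_{Bk}z\|^2\le C\zeta^2n^{-4}\|z\|^2 .$$
Since $N_{Bl}M_k$ does not depend on $X_l$, applying (A.1) to each of its columns gives
$$\mathbf E\|N_BM_lN_{Bl}M_kN_{Bk}\|_F^2\le Cn^{-4}\zeta^2\,\mathbf E\|N_{Bl}M_k\|_F^2\le C\zeta^4d\,n^{-6}.$$
The other product is treated with $k$ and $l$ exchanged. This proves (A.2).

Lemma A.2 now bounds the first quantity in the statement by $Cd\,\{o(1)+\zeta^2/n+\zeta^4/n^2\}=o(d)$. For the second, take $y_j=\sum_{i\ne j}\partial^\alpha A_{ij}z$. By (A.2) and Minkowski's inequality, $\mathbf E\|y_j\|^2=o(1)\|z\|^2$ and $\mathbf E\|\mathsf D_ky_j\|^2\le C\zeta^2n^{-2}\|z\|^2$. Apply Lemma A.2 again. ∎

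### A.3 Expansion of the criteria

Let $q=g^TV^{-1}g$ and, at $\theta_*$,
$$S_n=G^TV_*^{-1}\sum_ih_i+\frac1n\sum_{i\ne j}U_i^TV_*^{-1}h_j ,\qquad U_i=U(X_i).$$
The two sums are centered and uncorrelated. Since $\mathbf E[U_ah^T]=0$, their covariance matrices are $nI_*$ and $(1-1/n)\Lambda$. Also $\|\Lambda\|\le Cd$.

**Lemma A.4.** *Under Assumptions 1–3, for $Q=Q_n^{\rm or}-d$ and for $Q=Q_n^{\rm lo}$,*
$$|Q-nq|_2=o_p(\nu^2),\tag{A.3}$$
$$\tfrac12\nabla Q(\theta_*)=S_n+o_p(\nu+\sqrt d).\tag{A.4}$$
*Under Assumption 3(a), (A.3) also holds for $Q=Q_n^{\rm pl}$.*

*Proof.* Put $\xi_i=h_i-g$. On $\mathcal A$,
$$Q_n^{\rm lo}=Q_n^{\rm u}+T_0+2T_1+T_2,\qquad Q_n^{\rm or}-d=Q_n^{\rm u}+T_3,$$
where
$$T_0=\sum_{i\ne j}g^TA_{ij}g,\qquad T_1=\sum_{i\ne j}g^TA_{ij}\xi_j,\qquad T_2=\sum_{i\ne j}\xi_i^TA_{ij}\xi_j,$$
$$T_3=\frac1n\sum_i\chi_ih_i^TV^{-1}h_i-d .$$
On $\mathcal A$ we have $|T_0|_2\le C\epsilon_n\nu^2$. Also $\nabla T_0(\theta_*)=0$, because $g(\theta_*)=0$. Uniformly in $\theta$ and $|\alpha|\le s$,
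$$\mathbf E(\partial^\alpha T_1)^2=o(\nu^2),\qquad\mathbf E(\partial^\alpha T_2)^2=o(d),\qquad\mathbf E(\partial^\alpha T_3)^2=o(d).\tag{A.5}$$
The first two bounds follow from Lemma A.3 and Leibniz's rule. For the third, $\mathbf ET_3=-\mathbf E[(1-\chi)h^TV^{-1}h]$ has derivatives of size $o(1)$, and $\operatorname{Var}(\partial^\alpha T_3)\le C\zeta^2d/n$.

*Proof of (A.4).* At $\theta_*$ we have $\partial_aV=\Gamma_a+\Gamma_a^T$. By symmetry in $(i,j)$,
$$\tfrac12\partial_aQ_n^{\rm u}=\frac1n\sum_{i\ne j}(\partial_ah_i-\Gamma_aV_*^{-1}h_i)^TV_*^{-1}h_j=S_{n,a}-G_a^TV_*^{-1}\bar h .$$
The last term is $O_p(\nu/n)$. Now use (A.5) at $\theta_*$.

*Proof of (A.3) under 3(b).* We have
$$Q_n^{\rm u}=(n-1)q+\frac{2(n-1)}n\,g^TV^{-1}\sum_j\xi_j+\frac1n\sum_{i\ne j}\xi_i^TV^{-1}\xi_j .$$
The derivatives of order at most $s$ of the last two terms have second moments $O(\nu^2)$ and $O(d)$, uniformly in $\theta$. By (A.5) and Sobolev embedding, these two terms and $T_1,T_2,T_3$ are all $O_p(\nu+\sqrt d)=o_p(\nu^2)$ in $|\cdot|_2$. Since $|q|_2\le C$, this proves (A.3).

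*Proof of (A.3) under 3(a).* Lemma A.1 gives $|\bar h-g|_2=o_p(\sigma)$ and $|V_n^{-1}-V^{-1}|_2=o_p(1)$. As $d=o(\nu^2)$, this proves (A.3) for $Q_n^{\rm or}-d$ and for $Q_n^{\rm pl}$. It remains to compare $Q_n^{\rm lo}$ with $Q_n^{\rm pl}$.

On $\mathcal A$ we have $|H|_2\le C\sqrt n$, $|(H^TH)^{-1}|_2\le C/n$ and $|P_{ij}|\le C\zeta^2/n\le1/4$. For $|\alpha|\le2$, the matrix $\partial^\alpha P$ therefore has norm at most $C$ and rank at most $9d$. Hence
$$\sum_i|\partial^\alpha P_{ii}|+\|\partial^\alpha P\|_F^2\le Cd.\tag{A.6}$$
Let $w_i=1/(1-P_{ii})$. By Lemma 3.1,
$$Q_n^{\rm lo}=w^TPw-\sum_iw_i^2P_{ii}+\sum_{i\ne j}P_{ij}^3\,\kappa(P_{ij},P_{ii},P_{jj}),$$
where $\kappa(x,a,b)=[(1-a)(1-b)\{(1-a)(1-b)-x^2\}]^{-1}$ is smooth on $[-\frac14,\frac14]^3$. By (A.6), the last two sums are $O(d)$ in $|\cdot|_2$, and $|w-\iota|_2\le C\sqrt d$. Moreover, $P\iota=HV_n^{-1}\bar h$ gives $|P\iota|_2=O_p(\nu)$. Expanding $w^TPw$ around $w=\iota$ yields
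$$|Q_n^{\rm lo}-Q_n^{\rm pl}|_2=O_p(d+\nu\sqrt d)=o_p(\nu^2).\qquad∎$$

### A.4 Laplace approximation and central limit theorem

**Lemma A.5.** *Under Assumptions 1–4, suppose that a criterion $Q$ satisfies (A.3). Then its posterior satisfies (4.3), $\theta_n-\hat\theta_n=o_p(1/\nu)$, and*
$$\hat\theta_n-\theta_*=-\{nI_*+o_p(\nu^2)\}^{-1}\tfrac12\nabla Q(\theta_*).\tag{A.7}$$

*Proof.* Assumptions 1 and 2 give
$$q(\theta)\ge c\sigma^2\|\theta-\theta_*\|^2,\qquad|q|_3\le C\sigma^2,\qquad\nabla^2q(\theta_*)=2I_*,\qquad c\sigma^2I_p\preceq I_*\preceq C\sigma^2I_p .$$
By (A.3), $\hat\theta_n\xrightarrow{p}\theta_*$, and $\nabla^2Q=2nI_*+o_p(\nu^2)$ uniformly on shrinking neighborhoods of $\theta_*$. The first-order condition then gives (A.7).

With probability tending to one, $\nabla^2Q\succeq c\nu^2I_p$ on a small fixed ball around $\theta_*$, and $Q-Q(\hat\theta_n)\ge c\nu^2$ outside that ball. As $\Theta$ is bounded,
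$$Q(\theta)-Q(\hat\theta_n)\ge c\nu^2\|\theta-\hat\theta_n\|^2\quad\text{for all }\theta\in\Theta .$$
Subdividing a segment and using Assumption 4(ii) gives $|R_n(\theta)-R_n(\hat\theta_n)|\le o_p(1)(1+\nu\|\theta-\hat\theta_n\|)$, uniformly in $\theta$.

Consider the posterior density of $\tau=\nu(\theta-\hat\theta_n)$, divided by its value at zero. It equals $\exp\{-\tau^TI_*\tau/(2\sigma^2)\}+o_p(1)$ uniformly on bounded sets. With probability tending to one, it is bounded everywhere by $Ce^{-c\|\tau\|^2}$. Hence the difference from the Gaussian kernel tends to zero in $L^1$, which gives (4.3). The same two facts show that every maximizer is $o_p(1)$. ∎

**Lemma A.6.** *Under Assumptions 1–3, $I_*^{1/2}\Delta_*\xrightarrow{d}\mathcal N(0,I_p)$. If (4.2) also holds, then $(nI_*+\Lambda)^{-1/2}S_n\xrightarrow{d}\mathcal N(0,I_p)$.*

*Proof.* Assume (4.2), and fix a sequence of unit vectors $t$. Put $\ell=t^TG^TV_*^{-1}h$, $u=Ut$ and $v=V_*^{-1}h$. Then
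$$t^TS_n=\sum_i\ell_i+\frac1n\sum_{i\ne j}u_i^Tv_j$$
has variance $\varsigma^2\asymp\nu^2+d$.

Replace each $f\in\{\ell,u,v\}$ by $f\chi-\mathbf E[f\chi]$. Since $\mathbf E[\delta^2(1-\chi)]=o(1)$, this changes the statistic by $o(\varsigma)$ in $L^2$. Afterwards $|\ell|\le C\sigma\zeta$ and $\mathbf E\ell^2\le C\sigma^2$. The stacked vectors $w=(u,v)$ and $\tilde w=(v,u)$ have norm at most $C\zeta$ and covariance at most $CI$.

The statistic is the sum of the martingale differences $\eta_i=\ell_i+w_i^Tm_i/n$, where $m_i=\sum_{j<i}\tilde w_j$. Their conditional variances are
$$\mathbf E\ell^2+\frac2n\,\mathbf E[\ell w]^Tm_i+\frac1{n^2}\,m_i^T\mathbf E[ww^T]m_i .$$
The second term has standard deviation $O(\sigma/\sqrt n)$. The third has variance at most $Cn^{-4}(n^2d+n\zeta^2d)=O(d/n^2)$. The sum of the conditional variances thus has mean $\varsigma^2(1+o(1))$ and standard deviation $O(\nu+\sqrt d)=o(\varsigma^2)$.

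For the fourth moments, $\mathbf E\|w\|^4\le C\zeta^2d$ and $\mathbf E(w_1^T\tilde w_2)^4\le C\zeta^4d$. Therefore
$$\sum_i\mathbf E\eta_i^4\le C\Big(\frac{\nu^4\zeta^2}n+\frac{\zeta^2d}n+\frac{\zeta^4d}{n^2}\Big)=o(\varsigma^4).$$
The martingale central limit theorem and the Cramér–Wold device prove the second claim. The same argument with $u=v=0$ and $\varsigma^2\asymp\nu^2$ proves the first, without (4.2). ∎

### A.5 Proofs of the theorems

**Theorems 4.1 and 4.2.** Since $S_n=O_p(\nu+\sqrt d)$, Lemmas A.4 and A.5 give (4.3) and
$$\hat\theta_n-\theta_*=-(nI_*)^{-1}S_n+o_p(\varrho_n)=O_p(\varrho_n).\tag{A.8}$$
Theorem 4.1 follows. If $d=o(\nu^2)$, the double sum in $S_n$ is $o_p(\nu)$, so
$$\hat\theta_n=\theta_*+\Delta_*/\sqrt n+o_p(1/\nu).\tag{A.9}$$
Together with (4.3), this gives (4.1). Lemma A.6 gives the limit law of $\Delta_*$. ∎

**Theorem 4.3.** Statement (4.3) was just proved. Under (4.2), all eigenvalues of $\Sigma_n$ are of order $\varrho_n^2$. Hence (A.8) and Lemma A.6 give (i).

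By (4.3), the credible interval has endpoints $t^T\hat\theta_n\pm(z_{1-\gamma/2}+o_p(1))\sqrt{t^T(nI_*)^{-1}t}$. This and (i) give (ii).

If $\|\Lambda\|=o(\nu^2)$, then (4.2) forces $d=O(\nu^2)$, and the double sum in $S_n$ is $o_p(\nu)$. So (A.9) and (4.1) hold. Conversely, (4.1) and Lemma A.6 imply that the coverage tends to $1-\gamma$ for every sequence $t$. By (ii), $\|\Sigma_n-(nI_*)^{-1}\|=o(\nu^{-2})$, which is equivalent to $\|\Lambda\|=o(\nu^2)$. ∎

**Theorem 4.4.** Lemmas A.4 and A.5 give (4.3) and (A.7), so it remains to expand the gradient. We work at $\theta_*$ and on $\mathcal A$.

Let $\omega=V_n^{-1}\bar h$, so that $\sum_ih_i(1-h_i^T\omega)=0$. Let $\bar U_a$ be the sample mean of $U_a$. Then
$$\tfrac12\partial_aQ_n^{\rm pl}=\sum_i(\partial_ah_i^T\omega)(1-h_i^T\omega)=nG_a^T\omega\,(1-\bar h^T\omega)+n\bar U_a^T\omega-\omega^T\Big(\sum_iU_{a,i}h_i^T\Big)\omega .$$
The vectors $\bar h$, $\bar U_a$ and $\omega$ are $O_p(\sqrt{d/n})$. By Lemma A.1, both $E_n=V_n-V_*$ and $n^{-1}\sum_iU_{a,i}h_i^T$ are $o_p(1)$ in norm. The last two terms therefore equal $n\bar U_a^TV_*^{-1}\bar h+o_p(d)$. By (A.4),
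$$n\bar U_a^TV_*^{-1}\bar h=\tfrac12\partial_aQ_n^{\rm or}-nG_a^TV_*^{-1}\bar h=o_p(\sqrt n).$$

For the first term, put $z=V_*^{-1}G_a$ and $y_i=(M_i-\mathbf EM_i)z$. By (A.1), $\mathbf E\|y_i\|^2\le C\zeta^2$. We have $E_nz=\bar y+z'$, where $z'$ is deterministic with norm $o(\zeta^2/n)$. Thus $\|E_nz\|=O_p(\zeta/\sqrt n)$. The resolvent identity gives
$$nG_a^T\omega=nz^T\bar h-n(E_nz)^TV_*^{-1}\bar h+n(E_nz)^TV_n^{-1}E_nV_*^{-1}\bar h .$$
The last term is $o_p(\zeta\sqrt d)$, and $z'$ contributes $o_p(\sqrt n)$ to the middle term.

What remains of the middle term is $n^{-1}\sum_{i,j}y_i^TV_*^{-1}h_j$. Its off-diagonal part has second moment $O(\zeta^2)=o(n)$. Its diagonal part has mean $b_{n,a}$ and variance $O(\zeta^4/n)=o(n)$. The Cauchy–Schwarz inequality gives $\|b_n\|\le C\zeta\sqrt d$. Since $\bar h^T\omega=o_p(1)$ and $d\le C\zeta\sqrt d$, we conclude that
$$\tfrac12\nabla Q_n^{\rm pl}(\theta_*)=nG^TV_*^{-1}\bar h-b_n+o_p(\sqrt n+\zeta\sqrt d).$$
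Substituting in (A.7) gives the expansion. Given (4.3), statement (4.1) is equivalent to $\sqrt n(\hat\theta_n-\theta_*)-\Delta_*=o_p(1)$. This proves the remaining assertions. ∎

**Theorem 5.1.** By (A.3), $n\hat I=nI_*+o_p(\nu^2)$. We have $\partial_aP=F_a+F_a^T$ with $F_a=(I-P)\,\partial_aH\,(H^TH)^{-1}H^T$, and $F_aF_b=0$. Hence
$$\hat\Lambda_{ab}=\operatorname{tr}\big[n^{-1}\partial_aH^T(I-P)\,\partial_bH\;V_n^{-1}\big].$$
The map $\theta\mapsto\mathbf E\mathbf h\mathbf h^T$ is Lipschitz in operator norm. By Lemma A.1 and the consistency of $\hat\theta_n$, the matrix in brackets is within $o_p(1)$, in operator norm, of
$$\big(\mathbf E[\partial_ah\,\partial_bh^T]-\Gamma_aV_*^{-1}\Gamma_b^T\big)V_*^{-1}=\big(\mathbf E[U_aU_b^T]+G_aG_b^T\big)V_*^{-1}.$$
So $\hat\Lambda=\Lambda+I_*+o_p(d)$, and therefore $\|\hat\Sigma-\Sigma_n\|=o_p(\varrho_n^2)$.

By (4.3), the posterior is within $o_p(1)$ of $\mathcal N(\hat\theta_n,(n\hat I)^{-1})$ in total variation. The rescaling maps this law to $\mathcal N(\hat\theta_n,\hat\Sigma)$, which is within $o_p(1)$ of $\mathcal N(\hat\theta_n,\Sigma_n)$. The coverage statement follows from Theorem 4.3(i). ∎

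## References

Andrews, I. and Mikusheva, A. (2022). Optimal decision rules for weak GMM. *Econometrica* 90.

Boot, T. and Ligtenberg, J. W. (2025). Identification- and many instrument-robust inference via invariant moment conditions. arXiv:2303.07822.

Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math.* 334.

Bu, Q., Su, W., Zhang, X., Zhao, X. and Liu, Z. (2026). Identification and inference for structural accelerated failure time models via instrument interactions. arXiv:2605.28341.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* 34.

Chen, J., Chen, D. L. and Lewis, G. (2020). Mostly harmless machine learning: learning optimal instruments in linear IV models. arXiv:2011.06158.

Chernozhukov, V., Hansen, C., Kong, L. and Wang, W. (2025). Plausible GMM: a quasi-Bayesian approach. arXiv:2507.00555.

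Chernozhukov, V. and Hong, H. (2003). An MCMC approach to classical estimation. *J. Econometrics* 115.

Chib, S., Shin, M. and Simoni, A. (2022). Bayesian estimation and comparison of conditional moment models. *J. R. Stat. Soc. B* 84.

Donald, S. G., Imbens, G. W. and Newey, W. K. (2003). Empirical likelihood estimation and consistent tests with conditional moment restrictions. *J. Econometrics* 117.

Efron, B. and Stein, C. (1981). The jackknife estimate of variance. *Ann. Statist.* 9.

Florens, J.-P. and Simoni, A. (2021). Gaussian processes and Bayesian moment estimation. *J. Bus. Econom. Statist.* 39. arXiv:1607.07343.

Hausman, J. A., Newey, W. K., Woutersen, T., Chao, J. C. and Swanson, N. R. (2012). Instrumental variable estimation with heteroskedasticity and many instruments. *Quant. Econ.* 3.

Heyde, C. C. and Brown, B. M. (1970). On the departure from normality of a certain class of martingales. *Ann. Math. Statist.* 41.

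Kankanala, S. (2025). Generalized Bayes in conditional moment restriction models. arXiv:2510.01036.

Kato, K. (2013). Quasi-Bayesian analysis of nonparametric instrumental variables models. *Ann. Statist.* 41.

Kézdi, G., Hahn, J. and Solon, G. (2002). Jackknife minimum distance estimation. *Econom. Lett.* 76.

Kline, P., Saggio, R. and Sølvsten, M. (2020). Leave-out estimation of variance components. *Econometrica* 88.

Liu, N., Li, C., Gu, Y. and Liu, L. (2026). Stabilized higher-order influence functions: statistical theory of a class of bilinear forms. arXiv:2607.04743.

Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. *Rev. Econ. Stud.* 89.

Müller, U. K. (2013). Risk of Bayesian inference in misspecified models, and the sandwich covariance matrix. *Econometrica* 81.

Newey, W. K. and Smith, R. J. (2004). Higher order properties of GMM and generalized empirical likelihood estimators. *Econometrica* 72.

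Newey, W. K. and Windmeijer, F. (2009). Generalized method of moments with many weak moment conditions. *Econometrica* 77.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.

Walker, C. D. (2026). Semiparametric Bayesian inference for a conditional moment equality model. arXiv:2410.16017.

Wang, R., Chan, K. C. G. and Ye, T. (2025). GMM with many weak moment conditions and nuisance parameters: general theory and applications to causal inference. arXiv:2505.07295.
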